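# Degeneration of hyperbolicity without blowup: large data, all exponents, and continuation past the degeneracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $-\partial_t^2\Psi+(1+\Psi)^P\Delta\Psi=0$ on $\mathbb R^{1+n}$. For $n=3$, $P\in\{1,2\}$ and data obeying a nonlinear smallness condition, Speck proved that $1+\Psi$ vanishes in finite time while $\Psi$ stays regular. We remove the restrictions on the dimension, the exponent and the size of the data. For $P\ge1$, a solution with finite hyperbolic lifespan either blows up in a Lipschitz-type norm or degenerates transversally while remaining $C^2$. For every real $P>0$, each degeneration of the latter kind is stable, and such degenerations occur. For integer $P$, we show that $P/(2P+4)$ derivatives are lost at the time of degeneracy, and that this number is sharp. For even $P$, the equation is well-posed in Sobolev spaces with no sign condition on $1+\Psi$, and a solution can end only if its Lipschitz norm blows up. In particular, Speck's solutions with $P=2$ continue uniquely past the degeneracy and regain their original regularity away from it.

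**Keywords:** degenerate hyperbolic, weakly hyperbolic, continuation criterion, Tricomi equation.

**Mathematics Subject Classification:** 35L80; 35L05, 35L72.

## 1. Introduction

A solution of a quasilinear wave equation can leave the scope of the standard Cauchy theory in two ways: it can blow up, or its wave speed can tend to zero. Speck [Sp] constructed stable solutions in three spatial dimensions, without symmetry, for which the second happens and the first does not. His solutions are perturbations of solutions of $\partial_t^2\Psi=0$, and he follows them up to the first degenerate time.

We show that this behavior does not depend on the perturbative regime. A bound on first spatial derivatives already forces the monotonicity that Speck derives from his data. When the equation is hyperbolic for all values of $\Psi$, the same bound carries the solution through the degeneracy.

### 1.1. The equations and a summary of the main results

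For $n\ge1$ and real $P>0$, we consider
$$\partial_t^2u=u^P\Delta u,\qquad u=1+\Psi,\qquad(\Psi,\partial_t\Psi)|_{t=0}=(\mathring\Psi,\mathring\Psi_0).\tag{1.1}$$
Put
$$\gamma=\begin{cases}1/2,&P\le1,\\ P/2,&1\le P\le2,\\ 1,&P\ge2,\end{cases}\qquad \mathcal L(t)=\|u(t)\|_{L^\infty}+\|\nabla(u^\gamma)(t)\|_{L^\infty},\qquad\kappa=\frac P{2P+4}.$$
For $P\ge2$, $\mathcal L$ is the spatial Lipschitz norm of $u$. For $1\le P\le2$, it involves the gradient of the wave speed $u^{P/2}$.

If $u(0)>0$, let $T_\star$ be the lifespan of the positive solution. We say that $u$ *degenerates regularly* if it stays $C^2$ up to $T_\star<\infty$ and vanishes somewhere at that time, with $\partial_tu<0$ at its zeros (Definition 2.2). The precise statements are Theorems 4.1 and 4.2.

> **Summary of the main results.** Take data in $H^{s+1}\times H^s$ with $s$ as in Definition 2.1 and, in (1)–(3), with $u(0)>0$.
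>
> 1. Let $P\ge1$ and $T_\star<\infty$. For data of any size, $u$ degenerates regularly if and only if $\mathcal L$ stays bounded.
> 2. For every $P>0$, the set of all data leading to regular degeneration is open. For sufficiently regular data with $\mathring\Psi_0$ negative somewhere, it contains $(\mathring\Psi,A\mathring\Psi_0)$ for all large $A$.
> 3. For integer $P$, a regularly degenerating solution satisfies $(\Psi,\partial_t\Psi)\in C([0,T_\star];H^{s+1-\kappa}\times H^s)$. The number $\kappa$ cannot be lowered.
> 4. For even $P$, the solution continues uniquely through $\{u=0\}$ for as long as $\mathcal L$ stays bounded, and it is $H^{s+1}$ away from that set. Arbitrary data in $H^{s+1}\times H^{s+1/2}$ are also allowed, even if $u$ and $\partial_tu$ have common zeros.

### 1.2. Paper outline

The rest of Section 1 discusses the results, the proof and earlier work. Section 2 contains the assumptions on the data and the bootstrap assumptions. Section 3 contains the pointwise and energy estimates. In Section 4 we state and prove the theorems.

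### 1.3. Initial remarks on the main results

**1.3.1. Relation to Speck's theorem.** The main theorem of [Sp] concerns $n=3$, $P\in\{1,2\}$ and $s=5$. It shows that the solutions considered there degenerate regularly, so our results apply to all of them. It gives $\Psi\in C([0,T_\star];H^5)$ and $\partial_t\Psi\in C([0,T_\star];H^N)$ for $N<5$, and also $\Psi\in L^2_tH^6$ when $P=1$.

We obtain $\Psi\in C([0,T_\star];H^{35/6})$ for $P=1$ and $\Psi\in C([0,T_\star];H^{23/4})$ for $P=2$. In both cases $\partial_t\Psi\in C([0,T_\star];H^5)$ and $\Psi\in L^q_tH^6$ for $q<4/P$.

Speck leaves open whether the solutions with $P=2$ extend past $T_\star$ in a Sobolev class, and whether Manfrin's $C^\infty$ theory has a Sobolev counterpart. Theorem 4.2 answers the first question, and it answers the second for the equations (1.1).

**1.3.2. The role of $\mathcal L$.** Locally, degeneracy can be accompanied by blowup. For $P=1$ and $t<0$, the function
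$$u=\tfrac3n|x|^2t^{-2}+|t|^3$$
solves the equation. Its backward characteristic cone from the origin is $|x|\le(\frac{25}4-\frac3n)^{-1/2}|t|^{5/2}$. In this cone, $u$ and its first derivatives tend to $0$ as $t\uparrow0$, whereas $\Delta u=6t^{-2}$. The gradient of $\sqrt u$ reaches size $|t|^{-1}$. This explains why $\mathcal L$ involves $\nabla\sqrt u$ and not $\nabla u$ when $P=1$.

**1.3.3. What is not proved.** The example above is local. We do not decide whether $\mathcal L$ can blow up for Sobolev data on $\mathbb R^n$. For $P<1$ we prove existence and stability of regular degeneration, but not criterion (1). We do not continue solutions past $T_\star$ unless $P$ is even. For odd $P$ the equation becomes elliptic there, and [LNT] suggests ill-posedness.

### 1.4. Overview of the analysis

Suppose that $\mathcal L$ is bounded. Averaging the equation in space, at a scale adapted to the wave speed, shows that $t\mapsto u(t,x)$ is affine on each short interval $J$ up to an error $C|J|\max_J|u(\cdot,x)|$. Because the error is *relative*, this excludes oscillation near zero, which is the source of ill-posedness in [CS]. It takes the place of a smallness assumption.

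For integer $P$, we estimate each dyadic frequency $\lambda$ using a wave speed that is modified where $|u|\lesssim\delta$. Here $\delta=\delta_\lambda(x)$ is the turning-point scale. The energy contains a correction that removes the leading effect of the time dependence of the speed. The remaining errors concentrate where $|u|\lesssim\delta$, and a bounded weight that increases during the crossing absorbs them. The resulting estimate is indifferent to whether the speed is falling or rising, and it closes without a Nash–Moser iteration.

For non-integer $P$, we let the high derivatives grow like negative powers of $u$. Interpolation and two time integrations then recover a $C^2$ bound.

### 1.5. Comparison with other results for degenerate hyperbolic equations

In one spatial dimension, finite-time degeneracy was proved by Kato and Sugiyama [KS] and by Sugiyama [Su1, Su2]. Recently, Sugiyama [Su3] proved large-data global existence in one dimension for monotone speeds bounded away from zero. Hu and Sugiyama [HS] exhibited a loss of regularity for related one-dimensional equations with degenerate data.

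Manfrin [M1, M2] proved local well-posedness in $C^\infty$ for weakly hyperbolic equations that include (1.1) with even $P$. Dreher obtained solutions of finite smoothness for prescribed degeneracies [D1] and for the one-dimensional $p$-Laplacian wave equation [D2]. For speeds that vanish like a prescribed power of $t$, Sobolev spaces adapted to the turning-point scale were developed by Dreher and Witt [DW]. Our norms are solution-dependent relatives of theirs.

Several of our tools are borrowed.

- Frequency-dependent regularization of a degenerate speed goes back to [CJS].
- The corrected energy is Tarama's [Ta]. It was combined with Littlewood–Paley theory, for strictly hyperbolic operators, in [CDFM].
- The bounded weight is a ghost weight in the sense of Alinhac [Al]. Its time derivative plays the part of the signed spacetime integral in [Sp].
- Subsection 3.4 uses a logarithmic Grönwall argument as in [BKM], and it trades singular high-order bounds for regular low-order ones as in [FRS].

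### 1.6. Notation

- $\|\cdot\|$ is the norm of $L^2(\mathbb R^n)$, and $\langle z\rangle=(1+|z|^2)^{1/2}$.
- $\nabla$ is the spatial gradient, and $\partial^{\le2}$ is the array of spacetime derivatives of order at most two.
- $k_{(\lambda)}(x)=\lambda^nk(\lambda x)$.
- $\mathcal Af$ denotes $k_{(\lambda)}*|f|$ for some rapidly decreasing $k\ge0$ that may change from line to line.
- For $\lambda\in\{1,2,4,\dots\}$, $S_\lambda$ is a standard smooth Fourier cutoff, equal to $1$ on $|\xi|\le\lambda$ and to $0$ on $|\xi|\ge2\lambda$. We put $S_{1/2}=0$, $\Pi_\lambda=S_\lambda-S_{\lambda/2}$ and $\Psi_\lambda=\Pi_\lambda\Psi$. Sums over $\lambda$ and $\mu$ are dyadic.

## 2. Assumptions on the data and bootstrap assumptions

### 2.1. The data

**Definition 2.1.** The exponent $s$ is *admissible* if either $P\in\mathbb N$ and $s>n/2+2$, or $s$ is an integer with $s\ge3P+4n+6$. We write $X^s$ for the open subset of $H^{s+1}\times H^s$ on which $1+\mathring\Psi>0$.

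We use the following standard facts [HKM, Tay]. Let $a$ be smooth and positive on an open interval $O\ni1$, and let $s>n/2+1$. For data in $H^{s+1}\times H^s$ with $u(0)$ valued in $O$, the equation $\partial_t^2u=a(u)\Delta u$ has a unique maximal $O$-valued solution
$$\Psi\in C([0,T_\star);H^{s+1})\cap C^1([0,T_\star);H^s).$$
For each $T<T_\star$, nearby data have solutions on $[0,T]$, and these depend continuously on the data. If $T_\star<\infty$, then the $H^{s+1}\times H^s$ norm is unbounded or $u$ leaves every compact subset of $O$. For (1.1) we take $O=(0,\infty)$.

**Definition 2.2.** A solution with data in $X^s$ *degenerates regularly* if $T_\star<\infty$ and:

- $\Psi$ extends to a $C^2$ function on $[0,T_\star]\times\mathbb R^n$ with $\partial^{\le2}\Psi$ bounded;
- $\Psi\to0$ as $|x|\to\infty$, uniformly in $t$;
- $u(T_\star,\cdot)$ has a zero, and $\partial_tu<0$ at each of its zeros.

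A nonnegative function $f$ on $\mathbb R^n$ satisfies Glaeser's inequality $|\nabla f|^2\le2\|\nabla^2f\|_{L^\infty}f$. Hence, when $u\ge0$, the spatial $C^2$ norm of $u$ controls $\mathcal L$.

### 2.2. Bootstrap assumptions

**Assumption (A).** Let $P\ge1$, $0\le\epsilon\le1$ and $a(u)=u^P+\epsilon^P$. Either $P$ is an even integer, or $\epsilon=0$ and $u\ge0$. For some $\sigma>n/2+2$ and $0<T'\le T$, we have $\Psi\in C^1([0,T];H^\sigma)$ and
$$\partial_t^2u=a(u)\Delta u\ \text{ on }(0,T'),\qquad\partial_t^2u=0\ \text{ on }(T',T),\qquad\mathcal L\le L\ \text{ on }[0,T].$$

The parameter $\epsilon$ is used to construct solutions. Allowing $T'<T$ lets us extend a short-lived solution affinely in $t$, so that our constants do not deteriorate as $T'\to0$.

**Assumption (H).** For given $B,\theta>0$, the function $u$ is positive on $[0,T')\times\mathbb R^n$ and satisfies
$$|\partial^{\le2}u|\le B+1,\qquad u\le\theta\implies\partial_tu\le-\theta.$$

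Assumption (H) implies
$$\mathcal L\le C,\qquad u\ge\theta\min(1,T'-t),\qquad\partial_tu\le(B+1)\theta^{-1}u.\tag{2.1}$$
For the middle bound, note that once $u(\cdot,x)\le\theta$, it decreases at rate at least $\theta$ and yet stays positive until time $T'$.

## 3. A priori estimates

### 3.1. Conventions for constants

In Subsections 3.2 and 3.3 we assume (A). Constants may depend on $n,P,L,T$, on Sobolev exponents and on fixed kernels. They are uniform for $T$ in compact subsets of $(0,\infty)$. Unless stated otherwise, they do not depend on $\epsilon$, $T'$, $\lambda$ or any Sobolev norm of $\Psi$.

### 3.2. Pointwise estimates

**Lemma 3.1 (Spatial averages).** *Let $\lambda>0$, suppose that $|u(t,x)|+\epsilon+\lambda^{-2/P}\lesssim N\lesssim1$, and put $\Omega=\lambda N^{P/2}$. Then*
$$|u(t,y)-u(t,x)|\lesssim N\Omega^{-1}\langle\lambda(x-y)\rangle^2.\tag{3.1}$$
*If $k$ is a Schwartz function and $f=k_{(\lambda)}*u$, then at $(t,x)$,*
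$$\Big|f-u\int k\Big|\lesssim N/\Omega,\qquad|\partial_t^2f|\lesssim N\Omega.\tag{3.2}$$

*Proof.* Note that $\Omega\gtrsim1$. If $P\ge2$, then (3.1) holds because $u$ is Lipschitz and $N/\Omega\gtrsim1/\lambda$. If $P<2$, then $u^\gamma(t,y)\lesssim N^\gamma\langle\lambda(x-y)\rangle$, and (3.1) follows from the mean value theorem for $z\mapsto z^{1/\gamma}$. The first bound in (3.2) is an immediate consequence.

For the second, write $a(u)\Delta u=\operatorname{div}(a(u)\nabla u)-a'(u)|\nabla u|^2$. Since $|\nabla u|\lesssim|u|^{1-\gamma}$ and $\gamma\le P/2$,
$$a(u)|\nabla u|\lesssim(|u|+\epsilon)^{1+P/2},\qquad|a'(u)||\nabla u|^2\lesssim|u|.$$
Moving the divergence onto the kernel and using (3.1) gives $|\partial_t^2f|\lesssim\lambda N^{1+P/2}+N\lesssim N\Omega$. ∎

For a closed interval $J\subset[0,T]$, let
$$M_J(x)=\epsilon+\max_{t\in J}|u(t,x)|,\qquad M=M_{[0,T]}.$$
Let $D_J(x)$ be the slope of the affine function that agrees with $u(\cdot,x)$ at the endpoints of $J$.

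**Lemma 3.2 (The solution is almost affine in time).** *There is $C_1=C_1(n,P,L)$ such that, if $|J|\le1$, then $u(\cdot,x)$ differs on $J$ from this affine function by at most $C_1|J|M_J(x)$.*

*Moreover, there is $h=h(n,P,L,T)>0$ with the following property. Let $I\subset[0,T]$ have length $h$, and put $\beta=D_I$. Let $t\in J\subset I$, where $J$ is obtained from $I$ by $m\ge0$ bisections, and put $y=|u(t,x)|+\epsilon$. Then*
$$M\approx M_I\lesssim y+|\beta|,\qquad|D_J-\beta|\le\tfrac12|\beta|+C(m+1)y,\qquad M_J\lesssim y+2^{-m}M.\tag{3.3}$$

*Proof.* We may assume $M_J>0$. Apply Lemma 3.1 with $N=M_J$, $\lambda=|J|^{-1}N^{-P/2}$ and $\int k=1$, so that $\Omega=|J|^{-1}$. On $J$, the function $u(\cdot,x)$ is within $C|J|N$ of a function whose second derivative is at most $CN/|J|$. This proves the first claim.

Take $h\le\min(1,T/4,1/(8C_1))$. Suppose that $I$ and $I'$ have length $h$ and overlap in at least half of their length. The affine interpolant on $I$ is at most $M_{I'}+C_1hM_I$ in absolute value on the overlap, and hence at most three times this on $I$. Thus $M_I\le4M_{I'}+4C_1hM_I$, so $M_I\le8M_{I'}$. A chain of such intervals gives $M\approx M_I$.

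For $t\in J$ and $|J|\le h$, the first claim also gives
$$M_J\le2\big(y+|J||D_J|\big).\tag{3.4}$$
Let $I=J_0\supset\dots\supset J_m=J$ be the successive halves. Then $|D_{J_{i+1}}-D_{J_i}|\le4C_1M_{J_i}$. Since $|\beta|\le2M_I/h$, we get $|J_i||D_{J_i}|\le2^{-i}(2+4C_1i)M_I$. Inserting this in (3.4) and summing over $i$ yields
$$|D_J-\beta|\le8C_1my+C_2M_I,$$
with $C_2$ independent of $h$. Require also $h\le1/(4C_2)$. By (3.4) for $I$, we have $C_2M_I\le2C_2y+\frac12|\beta|$. This proves the second bound in (3.3). The remaining bounds follow from (3.4). ∎

We fix $h$ from now on. For real $\lambda\ge1$, define
$$\bar M=M+\lambda^{-2/P},\qquad\delta=(\bar M/\lambda)^{2/(P+2)},\qquad\rho=\rho_\lambda=|u|+\epsilon+\delta,$$
$$\Omega=\lambda\rho^{P/2},\qquad K=\bar M/\delta=\lambda\delta^{P/2},\qquad r=1+\bar M\delta/\rho^2.$$
The functions $\bar M$, $\delta$ and $K$ do not depend on $t$. The definitions give
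$$\lambda^{-2/P}\le\delta\le\rho\lesssim\bar M\lesssim1,\qquad1\le K\le\Omega\lesssim K^{1+P/2},\qquad r\le2K.\tag{3.5}$$
Since $|\nabla u|\lesssim\bar M^{1-P/2}$, we have almost everywhere
$$|\nabla\bar M|+|\nabla\beta|\lesssim\bar M\rho^{-P/2},\qquad|\nabla\delta|\lesssim\delta\rho^{-P/2}.\tag{3.6}$$

Call $W>0$ *tempered* if $W(y)\le CW(x)\langle\lambda(x-y)\rangle^C$. By (3.1), $\rho$ and $\bar M$ are tempered. Hence so are $\delta$, $r$ and products of powers of these functions. A tempered weight satisfies $W\mathcal Af\lesssim\mathcal A(Wf)$. In particular, Bernstein's inequalities hold in $L^2$ with a tempered weight.

Fix $0\le k\in C_c^\infty$ with $\int k=1$, and put $U=k_{(\lambda)}*u$.

**Lemma 3.3 (Estimates for the mollified solution).** *On $I\times\mathbb R^n$, we have $|U|+\epsilon+\delta\approx\rho$ and*
$$|U-u|\lesssim\rho/\Omega,\qquad|\nabla U|\lesssim\rho^{1-P/2},\qquad|\partial_t^2U|\lesssim\rho\Omega,\tag{3.7}$$
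$$|\partial_tU-\beta|\le\tfrac12|\beta|+C\rho\log2K,\qquad|\nabla\partial_tU|\lesssim\lambda\rho.\tag{3.8}$$

*Proof.* Lemma 3.1 with $N=\rho$ gives (3.7). If $\Omega$ is large, then $|U-u|\le\rho/2$. Otherwise $\rho\lesssim\lambda^{-2/P}\le\delta$. In both cases $|U|+\epsilon+\delta\approx\rho$.

Fix $(t,x)$, and let $\rho$ and $\Omega$ denote the values at this point. Choose $m$ with $2^m\le\Omega<2^{m+1}$, and choose $J\ni t$ as in Lemma 3.2. Then $M_J\lesssim\rho+\bar M/K\lesssim\rho$, so Lemma 3.1 applies with $N=\rho$ on all of $J\times\{x\}$. Since $|J|\approx1/\Omega$,
$$|\partial_tU-D_J|\le|J|\sup_J|\partial_t^2U|+2|J|^{-1}\sup_J|U-u|\lesssim\rho.$$
Now (3.3) and $m+1\lesssim\log2K$ give the first bound in (3.8). Similarly, $|\nabla U|\lesssim\lambda\rho/\Omega$ and $|\partial_t^2\nabla U|\lesssim\lambda\rho\Omega$ on $J\times\{x\}$, and these give the second. ∎

### 3.3. Energy estimates for integer exponents

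In this subsection $P\in\mathbb N$ and $\lambda$ is dyadic. Define
$$e_\lambda[v](t)=\|\rho_\lambda^{-P/4}\partial_tv\|+\lambda\|\rho_\lambda^{P/4}v\|.$$

**Proposition 3.4 (Energy estimate at one frequency).** *Let $t_1\le T$. Suppose that $v\in W^{2,\infty}([0,t_1];L^2)$ has spatial Fourier support in the support of the symbol of $\Pi_\lambda$. Put $f=\partial_t^2v-a(u)\Delta v$. Then for $t\le t_1$,*
$$e_\lambda[v](t)\lesssim e_\lambda[v](0)+\int_0^t\|\rho_\lambda^{-P/4}f\|\,dt'.$$

*Proof.* If $\lambda=1$, then $\rho\approx1$ and $\|\partial_t^2v\|\lesssim\|f\|+\|v\|$, so Grönwall's inequality applies. Let $\lambda\ge2$. It suffices to work on one interval $I$ of length $h$.

*Step 1: the modified speed.* Choose a smooth $\phi>0$ with $\phi(z)=z$ for $z\ge1$, and define
$$\omega^2=\delta^P\phi\big(a(U)/\delta^P\big),\qquad b=\frac{\partial_t\omega}{2\omega}.$$
Here $a(U)\ge0$, since $U\ge0$ when $P$ is odd. Thus $\omega\approx\rho^{P/2}$. By homogeneity in $(U,\epsilon,\delta)$, the derivatives of $\log\omega$ of order $j\ge1$ with respect to $(U,\delta)$ are $O(\rho^{-j})$.

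By (3.8), $|\partial_tU|/\rho\lesssim\bar M/\rho+\log2K\lesssim K$. Also $\bar M^2/\rho^2\le Kr$. With (3.5)–(3.8), this gives
$$|\nabla\omega|\lesssim1,\qquad|b|\lesssim\Omega,\qquad|\nabla b|\lesssim\lambda,\qquad|\partial_tb|+b^2\lesssim\Omega r.\tag{3.9}$$
Next, $|a(U)-a(u)|\lesssim\rho^P/\Omega$. The difference $\omega^2-a(U)$ is $O(\delta^P)$, and it vanishes unless $\rho\approx\delta$, in which case $\Omega\approx K\lesssim r$. Hence
$$\lambda^2|a(u)-\omega^2|\lesssim\Omega r.\tag{3.10}$$

*Step 2: the ghost weight.* Let
$$g=\frac\beta{\bar M}\,\frac\delta{\delta+\epsilon}\,\arctan\frac U{\delta+\epsilon}.$$
Then $|g|\lesssim1$. By (3.6) and (3.7), $|\nabla g|\lesssim\rho^{-P/2}$. By (3.8) and the bound $\bar M\lesssim\rho+|\beta|$ from (3.3),
$$\beta\,\partial_tU\ge\tfrac14\beta^2-C\rho^2\log^22K\ge c\bar M^2-C\rho^2\log^22K.$$
Therefore
$$\partial_tg=\frac{\beta\,\partial_tU}{\bar M}\,\frac\delta{(\delta+\epsilon)^2+U^2}\ge c\frac{\bar M\delta}{\rho^2}-C\frac{\log^22K}K\ge cr-C.\tag{3.11}$$

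*Step 3: the energy identity.* Put $p=\omega^{-1/2}(\partial_tv+bv)$ and $q=\omega^{1/2}\nabla v$. Direct computation gives
$$\partial_tp=\omega\operatorname{div}q-\tfrac12\nabla\omega\cdot q+\omega^{-1/2}f+R_1,\qquad\partial_tq=\omega\nabla p+\tfrac12p\nabla\omega+R_2,$$
where
$$R_1=\omega^{-1/2}\big[(a(u)-\omega^2)\Delta v+(\partial_tb-b^2)v\big],\qquad R_2=-\omega^{1/2}v\nabla b.$$
The Fourier support of $v$ gives $\lambda|v|+\lambda^{-1}|\Delta v|\lesssim\mathcal A\nabla v$. Thus (3.9) and (3.10) imply $|R_1|+|R_2|\lesssim r\,\mathcal Aq$.

For a constant $\Lambda\ge1$, set
$$G=e^{-\Lambda g/2},\qquad E=\tfrac12\int G^2(p^2+|q|^2)\,dx.$$
By $|b|\lesssim\Omega$ and Bernstein's inequalities, $E^{1/2}\approx e_\lambda[v]$, with constants depending on $\Lambda$. Integration by parts gives
$$E'=\int G^2\Big\{-\tfrac\Lambda2(\partial_tg)(p^2+|q|^2)-p\,q\cdot(\nabla\omega-\Lambda\omega\nabla g)+p\,\omega^{-1/2}f+pR_1+q\cdot R_2\Big\}\,dx.$$
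The second term contributes at most $C_\Lambda E$.

To treat $R_1$ and $R_2$, note that the bound on $\nabla g$ and the temperedness of $\rho$ give
$$|G(x)-G(y)|\le C_\Lambda\Omega(x)^{-1}\langle\lambda(x-y)\rangle^C.$$
Since $r$ is tempered and $r\le2\Omega$, it follows that
$$\|r^{1/2}G\,\mathcal Aq\|\le C\|r^{1/2}Gq\|+C_\Lambda\|q\|,$$
where $C$ does not depend on $\Lambda$. Using (3.11), we conclude that
$$E'\le\big(C-\tfrac12c\Lambda\big)\int G^2r\,(p^2+|q|^2)\,dx+C_\Lambda E+C_\Lambda E^{1/2}\|\omega^{-1/2}f\|.$$
Choose $\Lambda$ so that the first term is nonpositive, and apply Grönwall's inequality. ∎

**Proposition 3.5 (Nonlinear energy estimate).** *Write $e_\lambda=e_\lambda[\Psi_\lambda]$. Suppose that $w_\lambda>0$ and $2^{s_0}\le w_{2\lambda}/w_\lambda\le C$ for some $s_0>3/2$. Then*
$$\sum_\lambda w_\lambda^2\sup_{[0,T']}e_\lambda^2\lesssim\sum_\lambda w_\lambda^2e_\lambda(0)^2.\tag{3.12}$$

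*Proof.* On $(0,T')$ we have $\partial_t^2\Psi_\lambda-a(u)\Delta\Psi_\lambda=F_\lambda$, where $F_\lambda=[\Pi_\lambda,a(u)]\Delta u$. Put $u_{\le\mu}=1+S_\mu\Psi$. Telescoping gives
$$a(u)\Delta u=\sum_\mu\Big\{a(u_{\le\mu})\Delta\Psi_\mu+\big(a(u_{\le\mu})-a(u_{\le\mu/2})\big)\Delta u_{\le\mu/2}\Big\}.$$
Since $a$ is a polynomial, the $\mu$-th term has Fourier support in $|\xi|\le2(P+1)\mu$. Only the terms with $\mu\ge c\lambda$ survive after applying $\Pi_\lambda$. Denoting the kernel of $\Pi_\lambda$ by $\pi_\lambda$, we obtain
$$F_\lambda(x)=\sum_{\mu\ge c\lambda}\int\pi_\lambda(x-y)\Big\{\big[a(u_{\le\mu}(y))-a(u(x))\big]\Delta\Psi_\mu(y)+\big[(a(u_{\le\mu})-a(u_{\le\mu/2}))\Delta u_{\le\mu/2}\big](y)\Big\}\,dy.$$
Evaluate $\rho=\rho_\lambda$ and $\Omega$ at $x$. For $\mu\ge c\lambda$, convolving (3.1) gives
$$|u_{\le\mu}(y)-u(x)|+|u_{\le\mu/2}(y)-u(x)|+\mu^{-2}|\Delta u_{\le\mu/2}(y)|\lesssim\rho\,\Omega^{-1}\langle\lambda(x-y)\rangle^2.$$
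(The term $u_{\le1/2}=1$ occurs only when $\lambda\approx\rho\approx\Omega\approx1$.) Since $\rho^P/\Omega=\rho^{P/2}/\lambda$,
$$|F_\lambda|\lesssim\lambda^{-1}\rho^{P/2}\sum_{\mu\ge c\lambda}\mathcal A\big(|\Delta\Psi_\mu|+\mu^2|\Psi_\mu|\big).$$
The definition of $\delta$ gives $\rho_\lambda\lesssim(\mu/\lambda)^{2/P}\rho_\mu$ for $\mu\ge c\lambda$. Hence
$$\|\rho_\lambda^{-P/4}F_\lambda\|\lesssim\sum_{\mu\ge c\lambda}(\mu/\lambda)^{3/2}e_\mu.\tag{3.13}$$

By decreasing $s_0$, we may assume $3/2<s_0<\sigma-1$. Replace $w_\lambda$ by $\min(w_\lambda,R\lambda^{s_0})$, which obeys the same ratio bounds. Since $e_\lambda\le C_\Psi\lambda^{1-\sigma}$, the quantity
$$Y(t)=\Big(\sum_\lambda w_\lambda^2\sup_{[0,t]}e_\lambda^2\Big)^{1/2}$$
is then finite. Proposition 3.4, (3.13) and Young's inequality for sequences give $Y(t)\lesssim Y(0)+\int_0^tY$. Apply Grönwall's inequality and let $R\to\infty$. ∎

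We record the consequences. Let $s>n/2+2$ and $\mathcal E_s^2=\sum_\lambda\lambda^{2s}e_\lambda(0)^2$. Since $\lambda^{-1/2}\le\rho_\lambda^{P/4}\lesssim1$, we have for $t\le T'$
$$\|\Psi(t)\|_{H^{s+1/2}}+\|\partial_t\Psi(t)\|_{H^s}+\big(\epsilon+\inf_x|u(t,x)|\big)^{P/4}\|\Psi(t)\|_{H^{s+1}}\lesssim\mathcal E_s,\tag{3.14}$$
and
$$\mathcal E_s\lesssim\|\mathring\Psi\|_{H^{s+1}}+\|\mathring\Psi_0\|_{H^{s+1/2}}.$$
If $u(0)\ge c_0>0$, then $M\ge c_0$, and so $\rho_\lambda^{P/4}\gtrsim\lambda^{-\kappa}$. In that case, with constants depending on $c_0$,
$$\|\Psi(t)\|_{H^{s+1-\kappa}}\lesssim\mathcal E_s\lesssim\|\mathring\Psi\|_{H^{s+1}}+\|\mathring\Psi_0\|_{H^s}.\tag{3.15}$$

The supremum in (3.12) is inside the sum. Therefore $\Psi$ is continuous in time in $H^{s+1/2}$, and in $H^{s+1-\kappa}$ in the case (3.15), while $\partial_t\Psi$ is continuous in $H^s$. For the same reason, a solution on a half-open interval with $\mathcal L$ bounded extends continuously to the endpoint in these spaces.

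Finally, the equation bounds $\partial_t^2\Psi$ in $H^{s-2}$. By interpolation,
$$t\mapsto(\Psi,\partial_t\Psi)\ \text{ is Hölder continuous with values in }W^{2,\infty},\tag{3.16}$$
with a constant controlled by $\mathcal E_s$ and the parameters in Subsection 3.1.

**Lemma 3.6 (Differences).** *Let $u$ satisfy (A) with $\epsilon=0$ and $T'=T$. Let $\tilde u$ solve $\partial_t^2\tilde u=(\tilde u^P+\tilde\epsilon^P)\Delta\tilde u$ on $[0,t_1]\subset[0,T]$. Suppose that $\Psi$ and $\tilde\Psi$ have $C^1_tH^\sigma$ norm at most $A$. Then $d=\tilde u-u$ satisfies*
$$\sup_{[0,t_1]}\big(\|d\|+\|\partial_td\|_{H^{-1/2}}\big)\le C_A\big(\|d(0)\|_{H^{1/2}}+\|\partial_td(0)\|+\tilde\epsilon^P\big).$$

*Proof.* Put $d_\lambda=\Pi_\lambda d$ and $Y^2=\sum_\lambda\lambda^{-1}e_\lambda[d_\lambda]^2$, using the weights of $u$. Then
$$\|d\|+\|\partial_td\|_{H^{-1/2}}\lesssim Y,\qquad Y(0)\lesssim\|d(0)\|_{H^{1/2}}+\|\partial_td(0)\|.$$
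We have
$$\partial_t^2d_\lambda-u^P\Delta d_\lambda=\Pi_\lambda\big[(\tilde u^P-u^P+\tilde\epsilon^P)\Delta\tilde u\big]+\sum_\mu[\Pi_\lambda,u^P]\Delta d_\mu.$$
The function in the first bracket has $L^2$ norm at most $C_A(\|d\|+\tilde\epsilon^P)$.

If $1/8\le\mu/\lambda\le8$, then (3.1) gives, as in (3.13),
$$\|\rho_\lambda^{-P/4}[\Pi_\lambda,u^P]\Delta d_\mu\|\lesssim e_\mu[d_\mu].$$
For the other $\mu$ we have $\Pi_\lambda d_\mu=0$, and only frequencies $\gtrsim\max(\lambda,\mu)$ of $u^P$ contribute. Since $u^P\in C^{2,\alpha}$ for some $\alpha>0$, these terms have total $L^2$ norm at most
$$C_A\sum_\mu\max(\lambda,\mu)^{-2-\alpha}\mu^2\|d\|\le C_A\lambda^{-\alpha}\|d\|.$$
Because $\lambda^{-1/2}\rho_\lambda^{-P/4}\le1$, Proposition 3.4 yields $Y(t)\le C_A\big(Y(0)+\tilde\epsilon^P+\int_0^tY\big)$. Grönwall's inequality finishes the proof. ∎

### 3.4. Energy estimates for arbitrary exponents

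**Proposition 3.7 (Weighted estimate).** *Let $P>0$ and $0<\nu\le1$, and let $s\ge3P+4n+6$ be an integer. Let $u>0$ solve $\partial_t^2u=\nu^2u^P\Delta u$ on $[t_0,T)$, with $\Psi\in C_tH^{s+1}\cap C^1_tH^s$. Suppose that*
$$\mathcal L\le L,\qquad u\ge\frac{T-t}L,\qquad\partial_tu\le Lu\log\Big(e+\|\nabla\partial_tu(t)\|_{L^\infty}+\frac1{T-t}\Big).\tag{3.17}$$
*Let $\bar u=u(t_0)+(t-t_0)\partial_tu(t_0)$. Then:*

- *$|\partial^{\le2}(u-\bar u)|\le C\nu$;*
- *$\partial^{\le2}u$ is Hölder continuous in $t$, uniformly in $x$, and $\|\partial_t\Psi\|\le C$;*
- *if $\inf u>0$, then $(\Psi,\partial_t\Psi)$ is bounded in $H^{s+1}\times H^s$.*

*The constant $C$ and the Hölder norm depend only on $n,P,s,L$ and on upper bounds for $T-t_0$ and for the $H^{s+1}\times H^s$ norm at time $t_0$.*

*Proof.* Define
$$E=\sum_{j\in\{0,s\}}\int u^{2\gamma j}\big(|\partial_t\nabla^j\Psi|^2+\nu^2u^P|\nabla^{j+1}\Psi|^2\big)\,dx,\qquad F=\nabla^s(u^P\Delta u)-u^P\Delta\nabla^su.$$
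We have $u^{P/2-1}|\nabla u|\lesssim u^{P/2-\gamma}\lesssim(T-t)^{-1/2}$. The usual energy identity, justified at top order by mollification, gives
$$E'\lesssim\big(\|(\partial_tu/u)_+\|_{L^\infty}+(T-t)^{-1/2}\big)E+\nu^2\|u^{\gamma s}F\|E^{1/2}.\tag{3.18}$$

Fix $(t,x)$, and put $\ell=u(t,x)^\gamma/(2L)$ and $w(y)=u(t,x+\ell y)/u(t,x)$. On the unit ball $B_1$ we have $w\approx1$ and $|\nabla w|\lesssim1$.

The expression $F$ for $w$ is a sum of terms, each of which is a power of $w$ times a product $\prod_i\nabla^{m_i}(\nabla w)$ with $\sum_im_i\le s$. By the Gagliardo–Nirenberg inequalities, its $L^2(B_1)$ norm is at most
$$C\|\nabla w\|_{H^s(B_1)}\lesssim\|\nabla^{s+1}w\|_{L^2(B_1)}+\|\nabla w\|_{L^2(B_1)}.$$
Scaling back to $B=B(x,\ell)$ gives
$$\|u^{\gamma s}F\|_{L^2(B)}\lesssim u(t,x)^{P/2-\gamma}\big(\|u^{\gamma s+P/2}\nabla^{s+1}u\|_{L^2(B)}+\|u^{P/2}\nabla u\|_{L^2(B)}\big).$$
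Besicovitch's theorem provides a cover of $\mathbb R^n$ by such balls with bounded overlap. Summing over it gives $\nu\|u^{\gamma s}F\|\lesssim(T-t)^{-1/2}E^{1/2}$.

By Sobolev embedding, $\|\nabla\partial_tu\|_{L^\infty}\lesssim(T-t)^{-s}E^{1/2}$. Thus (3.17) and (3.18) imply
$$\frac d{dt}\log(e+E)\lesssim(T-t)^{-1/2}+\log(e+E).$$
Hence $E\le C$. This proves the bound on $\|\partial_t\Psi\|$ and the last assertion.

Returning to $w$, we now have
$$\|\nabla w\|_{H^s(B_1)}\lesssim Z:=\nu^{-1}u(t,x)^{-(2+P+n)/2}.$$
Interpolation with $|\nabla w|\lesssim1$ gives $|\nabla^{1+i}w|\lesssim Z^{i/(s-n/2)}$ on $B_1$ for $i\le3$. Since $s-n/2\ge3(2+P+n)$, we obtain for $j=1,2$
$$|\nabla^j(w^P\Delta w)|\lesssim\nu^{-1}u(t,x)^{-(j+1)/6}.$$
Scaling back,
$$|\nabla^j\partial_t^2u|\lesssim\nu\,u^{P+1-(j+2)\gamma-(j+1)/6}.$$
For every $P>0$ we have $P+1-3\gamma\ge-\frac12$ and $P+1-4\gamma\ge-1$. Therefore
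$$|\nabla\partial_t^2u|\lesssim\nu(T-t)^{-5/6},\qquad|\nabla^2\partial_t^2u|\lesssim\nu(T-t)^{-3/2}.$$
Integrate the first bound once and the second twice. This gives the claims for $\nabla\partial_tu$ and $\nabla^2u$. The equation then gives them for $\partial_t^2u$, and integration in $t$ gives them for the lower derivatives. ∎

**Lemma 3.8 (Monotonicity from the Lipschitz bound).** *Let $P\ge1$ and $T<\infty$. Let $u>0$ solve (1.1) on $[0,T)$ with data in $X^s$, where $s$ is admissible, and suppose that $\mathcal L$ is bounded. Then (3.17) holds on $[T/2,T)$ for some $L$.*

*Proof.* We apply Lemmas 3.2 and 3.3 on intervals $[0,t']$ with $T/2\le t'<T$, using a common $h\le T/8$. Since $M\ge\inf u(0)>0$, we have $\rho\approx u+\lambda^{-2/(P+2)}$.

Let $|J|\le h$. The affine interpolant of $u(\cdot,x)$ on $J$ is positive. By Lemma 3.2, the value of $u$ at the midpoint of $J$ is therefore at least $\frac12(1-3C_1|J|)M_J$.

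Given $t\ge T/2$, let $m\ge1$ be minimal with $2^{-m}h<T-t$. Put $t'=t+2^{-m}h$ and $J_i=[t'-2^{-i}h,t']$. The midpoint of $J_i$ lies in $J_{i+1}$, and $t$ is the midpoint of $J_{m-1}$. Hence
$$u(t,x)\ge2^{-m}M_{J_0}\prod_{i\ge0}(1-3C_12^{-i}h)\gtrsim T-t.$$

Next take $I=[t-h,t]$. Positivity gives $\beta\le u(t,x)/h$. So (3.8) implies
$$\partial_tu\lesssim u+\big(u+\lambda^{-2/(P+2)}\big)\log2\lambda+\lambda^{-1}\|\nabla\partial_tu(t)\|_{L^\infty},$$
where the last term bounds $|\partial_tu-\partial_tU|$. Choose $\lambda=\big(e+\|\nabla\partial_tu(t)\|_{L^\infty}+(T-t)^{-1}\big)^{P+2}$ and use $u\gtrsim T-t$. This gives the last inequality in (3.17). ∎

## 4. The main results

**Theorem 4.1 (Degeneration of hyperbolicity without blowup).** *Let $n\ge1$ and $P>0$, and let $s$ be admissible. Let $\mathcal D\subset X^s$ be the set of data whose solutions degenerate regularly.*

1. ***Criterion.** If $P\ge1$ and $T_\star<\infty$, then the data belong to $\mathcal D$ if and only if $\sup_{t<T_\star}\mathcal L(t)<\infty$.*

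2. ***Stability.** The set $\mathcal D$ is open, and $T_\star$ is continuous on $\mathcal D$.*

3. ***Existence.** Let $s\ge3P+4n+6$ be an integer. Let $(\mathring\Psi,\mathring\Psi_0)\in X^s$, with $\mathring\Psi_0$ negative somewhere. Then $(\mathring\Psi,A\mathring\Psi_0)\in\mathcal D$ for all large $A$, and*
$$T_\star=A^{-1}T_0+O(A^{-3}),\qquad T_0=\min_{\{\mathring\Psi_0<0\}}\frac{1+\mathring\Psi}{|\mathring\Psi_0|}.$$

4. ***Sharp regularity.** If $P\in\mathbb N$ and the data lie in $\mathcal D$, then*
$$(\Psi,\partial_t\Psi)\in C([0,T_\star];H^{s+1-\kappa}\times H^s),\qquad\|\Psi(t)\|_{H^{s+1}}\le C(T_\star-t)^{-P/4}.$$
*For each $\eta>0$, there are data in $\mathcal D$ with $\Psi(T_\star)\notin H^{s+1-\kappa+\eta}$.*

*Proof.* **(1)** Regular degeneration implies that $\mathcal L$ is bounded, by Glaeser's inequality. Conversely, suppose that $\mathcal L$ is bounded. If $P\in\mathbb N$, apply (3.14)–(3.16). Otherwise apply Lemma 3.8 and Proposition 3.7.

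In both cases $\Psi$ extends to $[0,T_\star]$ as a $C^2$ function with bounded derivatives, and $\Psi\in C([0,T_\star];L^2)$. These two facts imply uniform decay at spatial infinity. If $u(T_\star)$ had no zero, then $\inf u>0$, and the same estimates would bound the $H^{s+1}\times H^s$ norm. This contradicts the maximality of $T_\star$.

At a zero $(T_\star,x)$ we have $\partial_tu\le0$. Since $P\ge1$, we also have $|\partial_t^2u|\le Cu$. If $\partial_tu(T_\star,x)$ vanished, Grönwall's inequality would give $u(\cdot,x)\equiv0$, which is false.

**(2)** We begin with an observation valid for every $P>0$. Suppose that a solution satisfies (H) on $[0,T')$. By (2.1), we may apply (3.14)–(3.16) if $P\in\mathbb N$, and Proposition 3.7 otherwise. Thus $\partial^{\le2}u$ is Hölder continuous in $t$. The bound is uniform for data near a given point of $X^s$ and for $T'$ in a compact subset of $(0,\infty)$. If $T'=T_\star$, then the solution degenerates regularly: the extension and the existence of a zero follow as in (1), and transversality follows from (H).

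Now let $u$ degenerate regularly at time $T$. By compactness, there are $B,\theta>0$ such that, on $[0,T]\times\mathbb R^n$,
$$|\partial^{\le2}u|\le B,\qquad u\le3\theta\implies\partial_tu\le-3\theta.\tag{4.1}$$
Let $\tilde u$ be the solution with nearby data, and let $\tilde T$ be its lifespan. For each fixed $\tau\in(0,\min(1,T/2))$, the standard theory gives $\partial^{\le2}\tilde u\to\partial^{\le2}u$ uniformly on $[0,T-\tau]$ as the data converge.

Suppose that $\tilde u$ satisfies (H) on $[0,T')$, where $T-\tau<T'\le T+\tau$. The observation gives, for some $\alpha>0$ and with $C$ independent of $\tau$,
$$|\partial^{\le2}\tilde u(t)-\partial^{\le2}u(T-\tau)|\le C\tau^\alpha+o(1),\qquad T-\tau\le t<T'.$$
Fix $\tau$ small. For data close enough, (4.1) then yields
$$|\partial^{\le2}\tilde u|\le B+\tfrac12,\qquad\tilde u\le2\theta\implies\partial_t\tilde u\le-2\theta.$$
This improves (H). By continuity, (H) holds on $[0,\min(\tilde T,T+\tau))$.

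Pick $x_0$ with $u(T,x_0)=0$, and let $\tau'>0$ be much smaller than $\tau$. For data close enough, $\tilde u(T-\tau',x_0)\le2B\tau'\le\theta$. From then on, $\tilde u(\cdot,x_0)$ decreases at rate at least $\theta$. Hence
$$T-\tau'<\tilde T\le T+2B\tau'/\theta<T+\tau.$$
So $\tilde u$ degenerates regularly, and $\tilde T\to T$ as the data converge.

**(3)** Put $\nu=1/A$ and $u^\nu(t,x)=u(\nu t,x)$. Then $\partial_t^2u^\nu=\nu^2(u^\nu)^P\Delta u^\nu$, with data $(\mathring\Psi,\mathring\Psi_0)$. Let $T^\nu$ be the lifespan of $u^\nu$.

The function $\bar u=1+\mathring\Psi+t\mathring\Psi_0$ satisfies (4.1) on $[0,T_0+1]$ for suitable $B$ and $\theta$, because $\inf(1+\mathring\Psi)>0$. As long as $u^\nu$ satisfies (H) on a subinterval $[0,T')$, Proposition 3.7 gives $|\partial^{\le2}(u^\nu-\bar u)|\le C\nu$. For small $\nu$ this improves (H). Thus (H) holds up to time $\min(T^\nu,T_0+1)$, and the equation gives $u^\nu=\bar u+O(\nu^2)$ there.

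The concave function $t\mapsto\inf_x\bar u(t,x)$ is positive at $0$ and vanishes at $T_0$. It is therefore at least $c(T_0-t)$ before $T_0$ and at most $-c(t-T_0)$ after $T_0$. It follows that $T^\nu<T_0+1$ for small $\nu$. As in (2), $u^\nu$ degenerates regularly, and then $T^\nu=T_0+O(\nu^2)$. Finally, $T_\star=\nu T^\nu$.

**(4)** The regularity statements follow from (3.14), (3.15) and the bound $u\gtrsim T_\star-t$, which is a consequence of (4.1).

To prove sharpness, we solve away from a degenerate slice and then reverse time. Choose a non-integer $\alpha$ with
$$s+1-\kappa<\alpha+n/2<s+1-\kappa+\eta.$$
Then $\alpha>2$. Let $\chi\in C_c^\infty$ satisfy $0\le\chi\le1$ and $\chi=1$ on the unit ball. Let $u^j$ be the solution with the smooth positive data
$$u^j(0)=\zeta_j:=\chi\,(|x|^2+j^{-2})^{\alpha/2}+1-\chi,\qquad\partial_tu^j(0)=\chi.$$

Assume on $[0,T']$, with $T'\le1$, that $(u^j,\partial_tu^j)$ stays within $1/2$ of its initial value in $W^{2,\infty}$. Extend $u^j$ affinely in $t$ to $[0,1]$. Then $u^j\ge\zeta_j+t/2$ on the unit ball, and $u^j\ge1/2$ outside it. In particular $u^j\ge t/2$, and (A) holds with $T=1$, uniformly in $j$.

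Put $d_j=|x|+1/j$. On the support of $\chi$, the $m$-th derivatives of $\zeta_j$ are $O(d_j^{\alpha-m})$. Taylor expansion and the vanishing moments of the kernel of $\Pi_\lambda$ give, for $\lambda\ge2$ and every $N$,
$$|\Pi_\lambda(\zeta_j-1)|\lesssim_N\lambda^{-\alpha}\langle\lambda d_j\rangle^{-N}.$$
Also
$$\rho_\lambda(0,\cdot)\lesssim d_j^\alpha+\lambda^{-2/(P+2)}\lesssim\lambda^{-2/(P+2)}\langle\lambda d_j\rangle^\alpha.$$
Hence $e_\lambda(0)\lesssim\lambda^{1-\kappa-\alpha-n/2}$, and $\mathcal E_s$ is bounded uniformly in $j$.

By (3.16), the bootstrap assumption improves on an interval $[0,\tau]$ independent of $j$. By (3.14), the solutions exist on this interval and satisfy
$$\|\partial_t\Psi^j\|_{H^s}+\|\Psi^j\|_{H^{s+1/2}}+t^{P/4}\|\Psi^j\|_{H^{s+1}}\le C.$$
A subsequence converges in $C^2_{\rm loc}$ to a solution $u\ge t/2$ that obeys the same bounds and has $u(0)=\chi|x|^\alpha+1-\chi$.

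The data $(\Psi(\tau),-\partial_t\Psi(\tau))$ belong to $X^s$. By Lemma 3.6 and these bounds, the corresponding maximal positive solution is $u(\tau-t,x)$. It degenerates regularly at $T_\star=\tau$. At that time it equals $|x|^\alpha$ near the origin, and this function is not in $H^{\alpha+n/2}_{\rm loc}$. ∎

In the next theorem, a *solution on $[0,T]$* is a function $\Psi$ that satisfies (1.1) and belongs to $C^1([0,T];H^\sigma)$ for some $\sigma>n/2+2$. No sign condition is imposed on $u$.

**Theorem 4.2 (Well-posedness and continuation past the degeneracy).** *Let $P$ be an even positive integer, and let $s>n/2+2$. Take data in one of the following two spaces:*

*(a) $H^{s+1}\times H^{s+1/2}$;*

*(b) $X^s$.*

*Then (1.1) has a unique maximal solution, defined on an interval $[0,T_{\max})$ with $T_{\max}>0$, and*
$$(\Psi,\partial_t\Psi)\in C([0,T_{\max});H^{s+1/2}\times H^s).$$
*For each $T<T_{\max}$, nearby data have solutions on $[0,T]$, and these depend continuously on the data in this norm. If $T_{\max}<\infty$, then*
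$$\limsup_{t\uparrow T_{\max}}\|\Psi(t)\|_{W^{1,\infty}}=\infty.\tag{4.2}$$
*At each time, $\Psi(t)\in H^{s+1}_{\rm loc}$ on the open set $\{u(t,\cdot)\ne0\}$.*

*In case (b), moreover, $\Psi\in C([0,T_{\max});H^{s+1-\kappa})$, and $\partial_tu\ne0$ wherever $u=0$. For data in $\mathcal D$ we have $T_{\max}>T_\star$, and $u$ changes sign across the $C^2$ hypersurface $\{u=0\}$.*

*Proof.* Uniqueness follows from Lemma 3.6. The continuity in time of any solution with these data follows from (3.14) and (3.15).

*A uniform bound for approximating solutions.* Put $Q[\Psi]=\|\Psi\|_{W^{1,\infty}}+\|\partial_t\Psi\|_{W^{1,\infty}}$. Let $\Psi$ be a solution on $[0,T]$. We allow $T=0$, in which case only the data are given. Let $\epsilon_j\ge0$ tend to $0$. Let $\Psi^j$ solve the equation with coefficient $u^P+\epsilon_j^P$, with data converging to those of $\Psi$ in the space (a) or (b).

We claim that there is $\tau>0$ such that, for large $j$,
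$$Q[\Psi^j]\le Q_0:=1+\max_{[0,T]}Q[\Psi]\tag{4.3}$$
on the part of $[0,T+\tau]$ where $\Psi^j$ exists.

Suppose that (4.3) holds on $[0,T']$, where $T'\le T+1$. Extend $\Psi^j$ affinely in $t$ to $[0,T+1]$. Then (A) holds with constants independent of $j$ and $T'$. Hence (3.14) and (3.16) hold uniformly.

By Lemma 3.6 and interpolation, $Q[\Psi^j-\Psi]=o(1)$ on $[0,\min(T,T')]$, uniformly in $T'$. By (3.16), $Q[\Psi^j]$ increases by at most $C\tau^\alpha$ on $[T,T+\tau]$, for some $\alpha>0$. For small $\tau$ and large $j$, this improves (4.3), and the claim follows by continuity.

*Existence and continuation.* Take $\epsilon_j>0$ and keep the data fixed. The equation for $\Psi^j$ is strictly hyperbolic for all values of $u$. By (4.3) and (3.14), its $H^{s+1}\times H^s$ norm stays bounded for each fixed $j$. So $\Psi^j$ exists on $[0,T+\tau]$.

Moreover, $(\Psi^j,\partial_t\Psi^j,\partial_t^2\Psi^j)$ is bounded in $H^{s+1/2}\times H^s\times H^{s-2}$, uniformly in $j$. A subsequence converges in $C^2_{\rm loc}$ to a function that satisfies (1.1) and the same bounds. The limit belongs to $C^1([0,T+\tau];H^\sigma)$ for every $\sigma<s$, so it is a solution, and it extends $\Psi$.

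Taking $T=0$ gives local existence. If $T_{\max}<\infty$ and (4.2) failed, Proposition 3.5 would extend $\Psi$ to a solution on $[0,T_{\max}]$. The argument just given would extend it further, a contradiction.

*Continuous dependence.* Take $\epsilon_j=0$. By (4.3) and (4.2), $\Psi^j$ exists on $[0,T]$ for large $j$. Lemma 3.6 gives the convergence of each dyadic piece.

Since the data converge, there is a nondecreasing sequence $\varphi_\lambda\to\infty$, with $\varphi_{2\lambda}\le2\varphi_\lambda$, for which the right side of (3.12) with $w_\lambda=\varphi_\lambda\lambda^s$ is bounded in $j$. Thus the high-frequency tails of $(\Psi^j,\partial_t\Psi^j)$ in $H^{s+1/2}\times H^s$ are small, uniformly in $j$ and $t$. This proves convergence in the stated norm.

*The zero set.* If $|u(t,\cdot)|\ge c>0$ on an open set $O$, then (3.12) gives
$$\sum_\lambda\lambda^{2s+2}\|\Psi_\lambda(t)\|_{L^2(O)}^2<\infty.$$
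For $\chi\in C_c^\infty(O)$, the function $\chi\Psi_\lambda$ has frequency comparable to $\lambda$, up to an error that decreases rapidly in $\lambda$. Hence $\chi\Psi(t)\in H^{s+1}$.

In case (b), we have $|\partial_t^2u|\le C|u|$ on compact time intervals, and $u(0,x)\ne0$. So $u$ and $\partial_tu$ have no common zero, and the implicit function theorem describes $\{u=0\}$. For data in $\mathcal D$, $\mathcal L$ is bounded on $[0,T_\star]$, so (4.2) gives $T_{\max}>T_\star$. ∎

**Remark 4.3.** In case (a), the proof does not use the value of the constant in $u=1+\Psi$. Replacing it by $0$ gives the same result for $u$ itself in Sobolev spaces. This includes compactly supported $u$, as in [M1, M2].
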